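\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{A short proof of bounded gaps between Beatty primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chua, Park, and Smith on bounded clusters of primes in $\{\lfloor \alpha n\rfloor\}$, for $\alpha$ irrational of finite type. The theorem is deduced from the ordinary Maynard--Tao sieve by means of one fixed trigonometric polynomial. We also give a short construction of the sieve weights, so that the only deep results quoted are the Bombieri--Vinogradov Theorem and Vinogradov's exponential sum estimate.
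\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{sectintro}

The Twin Prime Conjecture is the first open case of a general prediction about patterns of primes. Call a set of integers $\{h_1,\ldots,h_k\}$ \emph{admissible} if it misses a residue class modulo every prime.

\begin{conjecture}[Prime $k$-tuples Conjecture]
Every admissible set has infinitely many translates consisting entirely of primes.
\end{conjecture}

Building on the sieve of Goldston, Pintz, and Y{\i}ld{\i}r{\i}m \cite{GPY09}, Zhang \cite{Zha14} proved that infinitely many translates contain two primes when $k$ is large. Maynard \cite{May15} and Tao (see \cite{P8B}) independently replaced two by an arbitrary $m$.

Chua, Park, and Smith \cite{CPS15} found such clusters inside the \emph{Beatty sequence} $\{\lfloor\alpha r\rfloor\}_{r\ge1}$, where $\alpha>0$. Write $\langle y\rangle$ for the distance from $y$ to the nearest integer. An irrational $\alpha$ has \emph{finite type} if there is a $t\ge1$ such that $\langle s\alpha\rangle\gg s^{-t}$ for all $s\in\mathbb{Z}^+$. Our purpose is to give a simple proof of their main result.

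\begin{theorem}[\cite{CPS15}, Theorem 1.1]\label{main}
Let $\alpha>0$ be irrational of finite type, and let $m\in\mathbb{Z}^+$. Then there are $\Delta\in\mathbb{Z}^+$ and $B>0$, depending only on $\alpha$ and $m$, such that for all large $x$,
\[
\#\bigl\{x\le n<2x:\ \{\lfloor\alpha r\rfloor: n\le r\le n+\Delta\}\text{ contains at least $m$ primes}\bigr\}\gg\frac{x}{(\log x)^B}\,.
\]
\end{theorem}

The next statement is immediate when $\alpha$ has finite type. The general case, due to Baker and Zhao \cite{BZ16}, comes out of the same proof.

\begin{corollary}\label{cor}
For every irrational $\alpha>0$ and every $m\in\mathbb{Z}^+$, there is a $\Delta$ such that $\{\lfloor\alpha r\rfloor: n\le r\le n+\Delta\}$ contains at least $m$ primes for infinitely many $n$.
\end{corollary}

The proof in \cite{CPS15} sieves a subset of the Beatty sequence, using a specially built tuple and Maynard's general theorem on dense clusters \cite{May16}. It therefore needs the distribution in arithmetic progressions of both Beatty integers and Beatty primes. This is obtained from discrepancy bounds, a smoothing lemma, and exponential sum estimates of Banks and Shparlinski \cite{BS09}. The related results of Benatar \cite{Ben15}, Baker and Zhao \cite{BZ16}, Ji, Kazdan, and McDonald \cite{JKM20}, and Shao and Ter\"av\"ainen \cite{ST21} also rest on Bombieri--Vinogradov theorems for restricted or twisted primes.

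We apply the sieve first, to all integers and all primes, and impose the Beatty condition afterwards. Since the sieve produces as many primes as we wish, we can afford to keep only a small fixed proportion of them. So the Beatty condition need not be approximated accurately: any one trigonometric minorant with positive mean will do. Its finitely many nonzero frequencies are handled by Vinogradov's estimate. No special tuple, discrepancy bound, prime number theorem for Beatty primes, or new Bombieri--Vinogradov theorem is required. The same freedom to lose constants shortens the sieve itself, where two inequalities modulo a single prime replace the usual multidimensional asymptotics.

\begin{remark}
The closest earlier arguments are \cite{JKM20}, which already sieves all integers with an arbitrary admissible tuple, and the work of Matom\"aki and Shao \cite{MS17}, which combines Maynard's sieve with trigonometric polynomial cutoffs for Bohr sets. The way we use the finite type condition to find a rational approximation is standard, and appears in \cite{BS09}.
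\end{remark}

\begin{remark}
We do not optimize $\Delta$ or $B$. For a tuple of size $k$ we obtain $B=16^k+4k$, whereas the proof in \cite{CPS15} gives $B=k$. Good values of $\Delta$ are given in \cite{BZ16}. We do not discuss the separate result of \cite{CPS15} on Leitmann functions.
\end{remark}

Section \ref{sectprelim} states two classical estimates and the properties of the sieve weights. Section \ref{sectbeatty} proves Theorem \ref{main} and Corollary \ref{cor}. A reader willing to quote Maynard's sieve, as \cite{CPS15} does, may stop there. Section \ref{sectsieve} constructs the weights from scratch.

\section{Preliminaries}\label{sectprelim}

Let $\PP$ be the set of primes, let $p$ always denote a prime, and put $e(y)=e^{2\pi iy}$. Throughout, $N$ is a large integer, $L=\log N$, and $n\sim N$ means $N\le n<2N$. Implied constants may depend on all parameters that are fixed as $N\to\infty$.

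\subsection{Two classical estimates}

\begin{theorem}[Bombieri--Vinogradov; \cite{Dav}, Chapter 28]\label{BV}
For fixed $0<\eta<1/2$ and $A>0$,
\[
\sum_{q\le x^\eta}\max_{(a,q)=1}\Bigl|\pi(x;q,a)-\frac{\pi(x)}{\phi(q)}\Bigr|\ll\frac{x}{(\log x)^A}\,.
\]
\end{theorem}

\begin{theorem}[Vinogradov; \cite{Dav}, Chapter 25]\label{Vin}
If $|\beta-u/v|\le v^{-2}$ with $v\ge1$ and $(u,v)=1$, then for $x\ge2$ we have, with an absolute implied constant,
\[
\sum_{p\le x}e(\beta p)\ll\bigl(xv^{-1/2}+x^{4/5}+x^{1/2}v^{1/2}\bigr)(\log x)^4\,.
\]
\end{theorem}

Both are stated in \cite{Dav} with the von Mangoldt weight, which is removed by partial summation.

\subsection{The Maynard--Tao weights}
We use the sieve in the following form, in which Beatty sequences play no part.

\begin{proposition}\label{sieve}
Fix $0<\eta<1/2$ and $M>0$. There are positive integers $h_1<\cdots<h_k$ and $B$ such that, for every large $N$, some function $w:\mathbb{Z}\to[0,\infty)$ has the following properties.
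\begin{enumerate}
\item\label{w1} We have $\sum_{n\sim N}w(n)\le N$ and $\sum_{i=1}^k\sum_{n\sim N}w(n)\one_\PP(n+h_i)\ge MN$.
\item\label{w2} We have $\sum_{n\sim N}w(n)^2\ll NL^B$.
\item\label{w3} The function $w$ is a linear combination of indicator functions of residue classes with moduli at most $N^\eta$, and the absolute values of the coefficients sum to at most $N^\eta$.
\end{enumerate}
\end{proposition}

For Maynard's weights with $R=N^{\eta/5}$, scaled to have total mass $N$, Part \ref{w1} follows from \cite[Propositions 4.1 and 4.3]{May15}. Parts \ref{w2} and \ref{w3} are crude consequences of the coefficient bound \cite[(5.9)]{May15}. A complete proof that does not rely on \cite{May15} is given in Section \ref{sectsieve}.

\section{Proof of Theorem \ref{main}}\label{sectbeatty}

Put $\gamma=1/\alpha$. The one fact we need about $\gamma$ and the primes is the following estimate, which is proved at the end of the section.

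\begin{proposition}\label{twist}
Fix $0<\eta\le1/25$, $M>0$, and an integer $j\ne0$, and let $h_i$ and $w$ be as in Proposition \ref{sieve}. If $N$ is large and
\begin{equation}\label{dioph}
\langle s\gamma\rangle>N^{-1/4}\qquad\text{for all integers }1\le s\le N^{5\eta}\,,
\end{equation}
then for each $i$,
\[
\sum_{n\sim N}w(n)\one_\PP(n+h_i)\,e\bigl(j\gamma(n+h_i)\bigr)\ll N^{1-\eta}L^4\,.
\]
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{main} from Proposition \ref{twist}]
Let $t\ge1$ be as in the definition of finite type. If $u$ is the integer nearest to $s\gamma$, then $0\le u\ll s$, and $\langle s\gamma\rangle=\gamma|s-u\alpha|\gg s^{-t}$ (trivially so when $u=0$). Hence \eqref{dioph} holds for all large $N$ with $\eta=1/(25t)$. We take $N=\lceil\alpha x\rceil$.

Let $I=\{y\in\mathbb{R}:\lceil y\rceil-y<\gamma\}$, a set of period $1$ which contains an interval. If $\gamma p\in I$, then $r=\lceil\gamma p\rceil$ satisfies $p\le\alpha r<p+1$, so that $p=\lfloor\alpha r\rfloor$. Fix a real trigonometric polynomial
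\[
f(y)=\sum_{|j|\le J}c_je(jy)\qquad\text{with}\qquad f\le\one_I\quad\text{and}\quad c_0>0\,.
\]
To find one, take a continuous function of period $1$ lying below $\one_I$ and having mean $3\epsilon>0$, approximate it uniformly within $\epsilon$ by a real trigonometric polynomial, and subtract $\epsilon$.

Apply Proposition \ref{sieve} with $M=m/c_0$. Let $\nu(n)$ be the number of primes $p\in\{n+h_1,\ldots,n+h_k\}$ with $\gamma p\in I$. Using Part \ref{w1} for the constant term of $f$ and Proposition \ref{twist} for the other terms, we get
\[
\sum_{n\sim N}w(n)\nu(n)\ge\sum_{i=1}^k\sum_{n\sim N}w(n)\one_\PP(n+h_i)f\bigl(\gamma(n+h_i)\bigr)\ge(m-o(1))N\,.
\]
On the other hand, let $\mathcal{G}=\{n\sim N:\nu(n)\ge m\}$. Parts \ref{w1} and \ref{w2} and the Cauchy--Schwarz inequality give
\[
\sum_{n\sim N}w(n)\nu(n)\le(m-1)N+k\sum_{n\in\mathcal{G}}w(n)\le(m-1)N+O\bigl((\#\mathcal{G}\cdot NL^B)^{1/2}\bigr)\,.
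\]
Therefore $\#\mathcal{G}\gg N/L^B$.

Put $\Delta=\lceil\gamma h_k\rceil+2$. Each $n\in\mathcal{G}$ supplies $m$ distinct primes $\lfloor\alpha r\rfloor$ whose indices $r=\lceil\gamma(n+h_i)\rceil$ lie in $[n',n'+\Delta]$, where $n'=\lfloor\gamma n\rfloor$. The map $n\mapsto n'$ is at most $\lceil\alpha\rceil$-to-one, and all but $O(1)$ of its values lie in $[x,2x)$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Finite type was used only to obtain \eqref{dioph}, so it suffices to verify \eqref{dioph} with $\eta=1/25$ for infinitely many $N$, and to take $x=\gamma N$. Choose a reduced fraction with $|\gamma-u/v|<v^{-2}$ and $v$ arbitrarily large, and let $N=(2v)^4$. If $1\le s\le N^{1/5}$, then $s\le v/2$, and so $\langle s\gamma\rangle>1/v-1/(2v)=N^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twist}]
By Part \ref{w3} of Proposition \ref{sieve}, it is enough to show that
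\[
\sum_{\substack{p-h_i\sim N\\ p\equiv a\ (\mathrm{mod}\ q)}}e(j\gamma p)
=\frac1q\sum_{b=1}^qe\Bigl(-\frac{ab}q\Bigr)\sum_{p-h_i\sim N}e\Bigl(\Bigl(j\gamma+\frac bq\Bigr)p\Bigr)
\]
is $O(N^{1-2\eta}L^4)$, uniformly in $a$ and in $q\le N^\eta$. Let $\beta=j\gamma+b/q$. Dirichlet's approximation theorem gives coprime $u,v$ with $1\le v\le N^{1/2}$ and $|v\beta-u|\le N^{-1/2}$. Multiplying by $q$, we find $\langle jqv\gamma\rangle\le qN^{-1/2}\le N^{-1/4}$. Thus \eqref{dioph} forces $|j|qv>N^{5\eta}$, and so $N^{4\eta}\ll v\le N^{1/2}$. Theorem \ref{Vin} now bounds the inner sum by $O(N^{1-2\eta}L^4)$.
\end{proof}

\section{Proof of Proposition \ref{sieve}}\label{sectsieve}

The weights below are a variant of Maynard's, and the profile $1/(1+Kt)$ is his \cite{May15}. The probabilistic treatment of the truncation follows \cite{May15,P8B}. We write the weights in terms of the normalized Ramanujan sums $u_{p,i}$, a classical device for Selberg's sieve (see \cite{Ram09}). This lets us bound the main terms one prime at a time.

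Let $K$ be a large constant, to be chosen in terms of $\eta$ and $M$, and set
\begin{gather*}
T=\log(1+K)\,,\qquad k=\Bigl\lfloor\frac K{10T}\Bigr\rfloor\,,\qquad D=28k^2\,,\qquad W=\prod_{p\le D}p\,,\\
h_i=iW\,,\qquad R=N^{\eta/5}\,,\qquad Q=\prod_{D<p\le R}p\,.
\end{gather*}
Note that $h_1,\ldots,h_k$ are distinct modulo each $p\mid Q$. Let $\mathcal{S}=\{r\le R: r\mid Q\}$, and define
\[
y(r)=\Bigl(1+K\frac{\log r}{\log R}\Bigr)^{-1}\,,\qquad Y=\sum_{r\in\mathcal{S}}\frac{y(r)^2}r\,,\qquad Z=\sum_{r\in\mathcal{S}}\frac{y(r)}r\,.
\]
The squarefree integers coprime to $W$ have density $\delta=\frac{\phi(W)}W\prod_{p>D}(1-p^{-2})\ge\frac{\phi(W)}{2W}$, so partial summation gives
\begin{equation}\label{YZ}
Y=(\delta+o(1))\frac{\log R}{1+K}\,,\qquad Z=(\delta+o(1))\frac{T\log R}K\,.
\end{equation}
Since $y$ is decreasing and $\mathcal{S}$ is closed under taking divisors, we also have
\begin{equation}\label{mono}
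\sum_{r\in\mathcal{S},\ p\mid r}\frac{y(r)^2}r\le\frac Yp\,,\qquad\sum_{r\in\mathcal{S},\ p\mid r}\frac{y(r)}r\le\frac Zp\,.
\end{equation}

Let $\mathcal{T}$ be the set of $(r_1,\ldots,r_k)\in\mathcal{S}^k$ with pairwise coprime entries and $r_1\cdots r_k\le R^2$. Put $u_{p,i}(n)=1/p-\one_{p\mid n+h_i}$, and define
\[
F(n)=\sum_{\mathbf{r}\in\mathcal{T}}\ \prod_{i=1}^k\Bigl(y(r_i)\prod_{p\mid r_i}u_{p,i}(n)\Bigr)\,,\qquad
w(n)=\frac W{2Y^k}\,\one_{n\equiv1\ (\mathrm{mod}\ W)}\,F(n)^2\,.
\]
Write $\E$ for the average over all $n$ modulo $Q$, and $\E_i$ for the average over those $n$ with $(n+h_i,Q)=1$. Under either average, the residues of $n$ modulo the primes $p\mid Q$ are independent.

\begin{lemma}\label{means}
For large $N$, we have $\E F^2\le Y^k$ and $\E_iF^2\ge Z^2Y^{k-1}/32$ for each $i$.
\end{lemma}

\begin{proof}
Consider a single prime $p\mid Q$ and a real combination $g=a_0+\sum_{j=1}^ka_ju_{p,j}$. Put $\sigma=\sum_{j\ge1}a_j$ and $V=\sum_{j\ge1}a_j^2$. The events $p\mid n+h_j$ are disjoint, so
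\begin{equation}\label{up}
\E g^2=a_0^2+\frac Vp-\frac{\sigma^2}{p^2}\le a_0^2+\frac Vp\,.
\end{equation}
If $a_i=0$, then $g(-h_i)=a_0+\sigma/p$. Removing this residue, and using $2a_0\sigma\le a_0^2+\sigma^2$ and $\sigma^2\le kV$, we obtain
\[
(p-1)\,\E_ig^2=pa_0^2+V-\frac{\sigma^2}p-\Bigl(a_0+\frac\sigma p\Bigr)^2\ge\Bigl(p-1-\frac1p\Bigr)a_0^2+\Bigl(1-\frac{3k}p\Bigr)V\,,
\]
and hence
\begin{equation}\label{down}
\E_ig^2\ge\Bigl(1-\frac1{p(p-1)}\Bigr)\Bigl(a_0^2+\Bigl(1-\frac{3k}p\Bigr)\frac Vp\Bigr)\,.
\end{equation}

The right sides of \eqref{up} and \eqref{down} are positive combinations of the squares $a_j^2$. By independence, we may therefore apply either inequality to one prime after another, the $a_j$ being functions of the residues modulo the remaining primes. In this way \eqref{up} gives
\[
\E F^2\le\sum_{\mathbf{r}\in\mathcal{T}}\prod_{j=1}^k\frac{y(r_j)^2}{r_j}\le Y^k\,.
\]

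When $(n+h_i,Q)=1$, we have $\prod_{p\mid r_i}u_{p,i}(n)=1/r_i$, so that
\[
F(n)=\sum_{\mathbf{r}'}z(\mathbf{r}')\prod_{j\ne i}\Bigl(y(r_j)\prod_{p\mid r_j}u_{p,j}(n)\Bigr)\,,\qquad
z(\mathbf{r}')=\sum_{r_i:\ \mathbf{r}\in\mathcal{T}}\frac{y(r_i)}{r_i}\,.
\]
Here $\mathbf{r}'=(r_j)_{j\ne i}$ runs over $\mathcal{S}^{k-1}$, and $z(\mathbf{r}')=0$ unless its entries are pairwise coprime. Write $\rho=\prod_{j\ne i}r_j$. Since $\prod_{p>D}\bigl(1-\frac1{p(p-1)}\bigr)\ge1-\frac1D\ge\frac12$, repeated use of \eqref{down} gives
\begin{equation}\label{lower}
\E_iF^2\ge\frac12\sum_{\mathbf{r}'}z(\mathbf{r}')^2\prod_{p\mid\rho}\Bigl(1-\frac{3k}p\Bigr)\prod_{j\ne i}\frac{y(r_j)^2}{r_j}\,.
\end{equation}

Now choose the entries of $\mathbf{r}'$ independently at random, giving $r\in\mathcal{S}$ probability $y(r)^2/(rY)$. Call $\mathbf{r}'$ \emph{good} if
\[
\text{its entries are pairwise coprime,}\qquad\sum_{p\mid\rho}\frac1p\le\frac1{6k}\,,\qquad\text{and}\qquad\rho\le R\,.
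\]
By \eqref{mono}, a given $p$ divides a given entry with probability at most $1/p$. So the first condition fails with probability at most $k^2\sum_{p>D}p^{-2}\le k^2/D$. The sum in the second has mean at most $k/D$, so by Markov's inequality the second fails with probability at most $6k^2/D$. These two bounds add up to $1/4$. Finally, $y(r)\log r/\log R\le1/K$, so by \eqref{YZ} the mean of $\log\rho/\log R$ is at most
\[
\frac{kZ}{KY}=\frac{kT(1+K)}{K^2}+o(1)\le\frac15+o(1)\,.
\]
The third condition therefore fails with probability at most $1/4$, and $\mathbf{r}'$ is good with probability at least $1/2$.

For good $\mathbf{r}'$, the product over $p\mid\rho$ in \eqref{lower} is at least $1/2$. Moreover, every $r_i\in\mathcal{S}$ coprime to $\rho$ occurs in $z(\mathbf{r}')$, so \eqref{mono} gives $z(\mathbf{r}')\ge Z\bigl(1-\sum_{p\mid\rho}1/p\bigr)\ge Z/2$. Keeping only the good terms in \eqref{lower}, we conclude that $\E_iF^2\ge\frac12\cdot\frac{Z^2}4\cdot\frac12\cdot\frac{Y^{k-1}}2$.
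\end{proof}

It remains to pass from averages modulo $Q$ to sums over $n\sim N$.

\begin{proof}[Proof of Proposition \ref{sieve}]
Multiplying out $\prod_{p\mid r}u_{p,i}(n)=\sum_{d\mid r}\mu(d)\frac dr\one_{d\mid n+h_i}$, we get
\[
F(n)=\sum_{\substack{\mathbf{d}\in\mathcal{T}\\ d_i\mid n+h_i\ \forall i}}\lambda_{\mathbf{d}}\,,\qquad
|\lambda_{\mathbf{d}}|\le\Bigl(\sum_{s\le R}\frac1s\Bigr)^k\ll L^k\,,\qquad\#\mathcal{T}\ll R^2L^k\,.
\]
Also $W/(2Y^k)\le1$ for large $N$, by \eqref{YZ}. Thus $w(n)^2\ll L^{4k}\sum_i\tau(n+h_i)^{4k}$ for $n\sim N$, where $\tau$ is the divisor function. The elementary bound $\sum_{n\le3N}\tau(n)^{4k}\ll NL^{16^k}$ gives Part \ref{w2} with $B=16^k+4k$.

Squaring $F$ expresses $\one_{n\equiv1\ (\mathrm{mod}\ W)}F(n)^2$ as a combination, with coefficients $O(L^{2k})$, of $O(R^4L^{2k})$ indicator functions of classes
\begin{equation}\label{class}
n\equiv1\pmod W\,,\qquad n\equiv a\pmod q\,,\qquad\text{where }q\mid Q\text{ and }q\le R^4\,.
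\end{equation}
As $R^4=N^{4\eta/5}$, this proves Part \ref{w3}. Each class contains $N/(Wq)+O(1)$ integers $n\sim N$, so by Lemma \ref{means},
\[
\sum_{n\sim N}w(n)=\frac N{2Y^k}\,\E F^2+O(N^\eta)\le N\,.
\]

Let $P=(1+o(1))N/L$ be the number of primes in $[N,2N)$. The number of $n\sim N$ in the class \eqref{class} for which $n+h_i$ is prime equals
\[
\frac P{\phi(W)}\,\E_i\one_{n\equiv a\ (\mathrm{mod}\ q)}+O(\mathcal{E}_q)\,,\qquad
\mathcal{E}_q=1+\max_{\substack{X\in\{N,2N\}\\(b,Wq)=1}}\Bigl|\pi(X;Wq,b)-\frac{\pi(X)}{\phi(Wq)}\Bigr|\,.
\]
Indeed, the main term is $P/\phi(Wq)$ if $(a+h_i,q)=1$, and otherwise both the count and the main term vanish. A given $q$ arises from at most $(k+1)^{2\omega(q)}$ pairs $\mathbf{d},\mathbf{d}'\in\mathcal{T}$, where $\omega(q)$ is the number of its prime factors. By the trivial bound $\mathcal{E}_q\ll N/\phi(q)$ and Cauchy--Schwarz, the total error is
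\[
\ll L^{2k}\Bigl(N\sum_{q\mid Q}\frac{(k+1)^{4\omega(q)}}{\phi(q)}\Bigr)^{1/2}\Bigl(\sum_{q\le R^4}\mathcal{E}_q\Bigr)^{1/2}=o(N)\,,
\]
since the first sum is $L^{O(1)}$ and the second is $O(NL^{-A})$ for every $A$ by Theorem \ref{BV}. Lemma \ref{means} and \eqref{YZ} now yield
\[
\sum_{i=1}^k\sum_{n\sim N}w(n)\one_\PP(n+h_i)\ge\frac{kWP}{64\,\phi(W)}\cdot\frac{Z^2}Y-o(N)\ge\Bigl(\frac{\eta kT^2}{640K}-o(1)\Bigr)N\,.
\]
Since $k=\lfloor K/(10T)\rfloor$, the quantity $kT^2/K$ tends to infinity with $K$. Choosing $K$ so that $\eta kT^2/(640K)>M$ completes the proof of Part \ref{w1}.
\end{proof}

\end{document}
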